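\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\def\fg{{\mathfrak{g}}}
\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CB{{\mathcal{B}}}
\def\CM{{\mathcal{M}}}
\def\CP{{\mathcal{P}}}
\def\hA{{\widehat{A}}}
\def\sm{{\mathsf{m}}}

\begin{document}

\title{Optimal bounds for monomials of $q$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} proved that the monomials of the $q$-character of a simple $U_q(\widehat{\fg})$-module $L(\psi)$ remain below $\psi$ under Chari's operators $S_w$. In every finite type, we determine all linear inequalities which bound $\psi$ from below, and show that they are sufficient up to taking powers. In types $B$ and $C$ we prove an exact converse: we attach an explicit monomial $m^+$ to every monomial $m$, and show that $m$ appears in some $L(\psi')$ with $\psi' \leq \psi$ if and only if $m^+ \leq \psi$. We also extend Negu\c{t}'s theorem to all symmetrizable Kac--Moody algebras.
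\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}

Fix a simple complex Lie algebra $\fg$ with Cartan matrix $(c_{ij})_{i,j \in I}$ and Weyl group $W$, and let $d_i$ be the coprime positive integers such that $d_ic_{ij} = d_jc_{ji}$. Assume that $q \in \BC^*$ is not a root of unity. We write the group $\BC^*$ of spectral parameters additively, with multiplication by $q$ denoted by $a \mapsto a+1$.

A \emph{monomial} is a Laurent monomial in symbols $Y_{i,a}$, and it is \emph{dominant} if it has no negative exponents. Dominant monomials $\psi$ index the type 1 finite-dimensional simple modules $L(\psi)$ of $U_q(\widehat{\fg})$. We say that $m$ \emph{appears in} $L(\psi)$ if it is a monomial of the $q$-character $\chi_q(L(\psi))$ of \cite{FR}. Let
\[
A_{i,a} = Y_{i,a-d_i}Y_{i,a+d_i} \prod_{j \neq i} \ \prod_{s \in \{c_{ji}+1, c_{ji}+3, \dots, -c_{ji}-1\}} Y_{j,a+sd_j}^{-1}
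\]
and write $m \leq m'$ if $m'/m$ is a product of $A_{i,a}$'s. Chari \cite{C} showed that the automorphisms
\[
S_i(Y_{j,a}) = Y_{j,a}A_{i,a-d_i}^{-\delta_{ij}}
\]
satisfy the braid relations, so they define $S_w$ for all $w \in W$. The following result was conjectured by Frenkel and Hernandez \cite{FH}. The case $w=1$ is due to \cite{FM}.

\begin{theorem}[\cite{N1}]
\label{thm:negut}
If $m$ appears in $L(\psi)$, then $S_w(m) \leq \psi$ for all $w \in W$.
\end{theorem}

The proof in \cite{N1} uses reflections of non-simply-laced quiver varieties, which were studied further in \cite{N2}. For weights of $\fg$-modules, the analogous condition is also sufficient. For $q$-characters this fails already in type $B_2$, where we take $d_1=2$ and $d_2=1$. Indeed,
\begin{equation}
\label{eqn:example}
\psi = Y_{1,0}, \qquad m = \psi A_{1,2}^{-1}A_{2,2}^{-1} = Y_{1,2}Y_{1,4}^{-1}
\end{equation}
satisfy all eight inequalities, but $m$ does not appear in $L(\psi)$.

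For simply-laced $\fg$, the missing inequalities are known. Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite[Section 6]{KTWWY} characterized product monomial crystals by linear inequalities, and by \cite{Na} these crystals are the sets of monomials of tensor products of fundamental modules. Our purpose is to treat arbitrary $\fg$.

\subsection{The optimal bound}

Different cosets of $\BZ$ do not interact, so we take all spectral parameters to be integers, except in Theorem \ref{thm:km} and its proof. A \emph{pair} $(\psi,m)$ consists of two monomials
\[
\psi = \prod_{i,a} Y_{i,a}^{w_i^a}, \qquad m = \psi\prod_{i,a} A_{i,a}^{-v_i^a} = \prod_{i,a} Y_{i,a}^{y_i^a}
\]
with all exponents in $\BZ$. Thus
\begin{equation}
\label{eqn:y}
y_i^a = w_i^a - v_i^{a-d_i} - v_i^{a+d_i} + \sum_{j \neq i} \ \sum_{s \in \{c_{ij}+1, c_{ij}+3, \dots, -c_{ij}-1\}} v_j^{a+sd_i}.
\end{equation}
For $\gamma = (i,a)$, we also write $v_\gamma$, $y_\gamma$, $A_\gamma$ and so on. A \emph{form} is a function on pairs given by a finite sum with integer coefficients
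\begin{equation}
\label{eqn:form}
\ell = \sum_{i,a} \lambda_i^a v_i^a + \sum_{i,a} \xi_i^a y_i^a = \sum_{i,a} z_i^a v_i^a + \sum_{i,a} \xi_i^a w_i^a,
\end{equation}
where the $z_i^a$ are determined by \eqref{eqn:y}. We call $\ell$ \emph{valid} if $\ell(\psi,m) \geq 0$ whenever $m$ appears in $L(\psi)$. The inequality $\ell \geq 0$ is preserved by increasing $\psi$, as are those of Theorem \ref{thm:negut}, precisely when $\lambda \geq 0$.

\begin{definition}
A \emph{move} replaces $\ell$ by $\ell + y_i^a$, provided that
\begin{equation}
\label{eqn:move}
z_i^{a-d_i} + z_i^{a-3d_i} + \dots + z_i^{a-(2t-1)d_i} > 0 \qquad \text{for all } t \geq 1.
\end{equation}
For $\lambda \geq 0$, let $\CB(\lambda)$ be the set of forms obtained from $\sum \lambda_\gamma v_\gamma$ by a (possibly empty) sequence of moves. Let $\CB_\gamma$ be the set obtained in this way from $v_\gamma$, and put
\[
m^+ = m\prod_\gamma A_\gamma^{u_\gamma(m)}, \qquad u_\gamma(m) = \max_{\ell \in \CB_\gamma} \, (v_\gamma - \ell)(m).
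\]
\end{definition}

Here $v_\gamma-\ell$ involves only the exponents of $m$. The product is finite, since the sets $\CB_\gamma$ will be shown to be finite and they are permuted by translations. Moves are modeled on the monomial crystal operators of \cite{K, Na}, and on the way inequalities are generated in \cite{NZ}.

We say that a dominant monomial $\psi$ \emph{covers} $m$ if $m$ appears in $L(\psi')$ for some dominant $\psi' \leq \psi$. This is the most that lower bounds on $\psi$ can detect.

\begin{theorem}
\label{thm:main}
Let $\fg$ be any simple Lie algebra.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every $\lambda \geq 0$, the set $\CB(\lambda)$ is finite and consists of all valid forms \eqref{eqn:form} with the given $\lambda$.
\item We have $S_w(m) \leq m^+$ for all $m$ and $w$. If $m$ appears in $L(\psi)$, then $m^+ \leq \psi$.
\item A pair $(\psi,m)$ with $\psi$ dominant satisfies $\ell(\psi,m) \geq 0$ for all $\ell \in \bigcup_{\lambda \geq 0} \CB(\lambda)$ if and only if $\psi^N$ covers $m^N$ for some $N \geq 1$.
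\end{enumerate}
\end{theorem}

For instance, $v_2^0+y_2^1+y_1^4 \in \CB_{(2,0)}$ takes the value $-1$ on \eqref{eqn:example}. In the two infinite non-simply-laced families, the sets $\CB_\gamma$ suffice and no power is needed.

\begin{theorem}
\label{thm:converse}
Let $\fg$ be of type $B_n$ or $C_n$. For any monomial $m$ and any dominant monomial $\psi$,
\[
\psi \text{ covers } m \quad \Longleftrightarrow \quad m^+ \leq \psi.
\]
The set $\{\psi \mid m \text{ appears in } L(\psi)\}$ has greatest lower bound $m^+$, and its minimal elements are the minimal dominant monomials above $m^+$.
\end{theorem}

In types $ADE$, the same equivalence follows from \cite{KTWWY}. Two features of that case are lost in type $B_2$. First, $m^+$ need not be dominant. For $m = Y_{1,2}Y_{2,5}^{-1}$ we have $m^+ = Y_{1,0}Y_{1,2}Y_{2,1}^{-1}$, and there are two minimal $\psi$, namely $Y_{1,0}Y_{2,3}$ and $Y_{1,2}Y_{2,-1}$. Second, a monomial covered by $\psi$ need not appear in the corresponding tensor product of fundamental modules, as shown by $m = Y_{1,2}$ and $\psi = Y_{1,0}Y_{1,4}$. We do not prove the exact converse in types $F_4$ and $G_2$, where we only have Theorem \ref{thm:main}.

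Finally, let $\fg$ be a symmetrizable Kac--Moody algebra. The simple modules $L(\psi)$ of its quantum affinization with $\psi$ dominant are integrable and have finite-dimensional weight spaces \cite{H}. In this setting a monomial is understood to record its weight as well, with $A_{i,a}$ of weight $\alpha_i$. The braid relations for the $S_i$ reduce to the finite rank two cases, so $S_w$ is still defined.

\begin{theorem}
\label{thm:km}
Theorem \ref{thm:negut} holds for every symmetrizable Kac--Moody algebra.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:km} are proved by restriction to $\mathfrak{sl}_2$, without quiver varieties. For Theorem \ref{thm:converse}, we encode $m$ as a flow in a planar network and $\psi$ as a matching of its sources. We then show that covering is governed by rank conditions on the matching which scale linearly with the flow. Linear programming duality identifies these conditions with $m^+ \leq \psi$.

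\section{The proof}

Throughout, $\BN$ contains $0$.

\subsection{Blocks}

Until Theorem \ref{thm:km} is proved, $\fg$ is any symmetrizable Kac--Moody algebra. The $i$-part of a monomial is the product of its factors $Y_{i,a}^{\pm 1}$. A \emph{string} is a product $Y_{i,a}Y_{i,a+2d_i} \cdots Y_{i,b}$. To \emph{lower} a factor $Y_{i,e}$ is to multiply by $A_{i,e+d_i}^{-1}$, which replaces it by $Y_{i,e+2d_i}^{-1}$ in the $i$-part.

Suppose that the $i$-part of $m_+$ is written as a product of strings. The corresponding \emph{$i$-block} is the set of monomials obtained from $m_+$ by lowering a (possibly empty) final segment of each string. We call $m_+$ its top. The next result is well known in finite type \cite{FM, HL}. We include a proof, following the idea of \cite{MY2}, to show that it needs no assumption on $\fg$.

\begin{lemma}
\label{lem:blocks}
The monomials appearing in $L(\psi)$ are $\leq \psi$, and for each $i$ they form a union of $i$-blocks.
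\end{lemma}

\begin{proof}
The Drinfeld generators satisfy $[h_{j,r},x^\pm_{i,k}] = \pm \frac 1r [rc_{ji}]_{q^{d_j}} x^\pm_{i,k+r}$. Let $V_m$ and $V_{m'}$ be generalized eigenspaces in $L(\psi)$. Fix $i$ and a sign, and let $E \subseteq \mathrm{Hom}(V_m,V_{m'})$ be spanned by the components of the $x^\pm_{i,k}$. On the finite-dimensional space $E$ we have
\[
\mathrm{ad}\, h_{j,r} = \pm \tfrac 1r [rc_{ji}]_{q^{d_j}} \Theta^r,
\]
where $\Theta$ is the invertible operator, proportional to $\mathrm{ad}\, h_{i,1}$, which increases $k$ by $1$. If $E \neq 0$, an eigenvector of $\Theta$ shows that $m' = mA_{i,a}^{\pm 1}$ for some $a$. The first claim follows, since the $x^-_{i,k}$ generate $L(\psi)$ from its highest vector.

It also follows that the sum of the $V_m$ over a coset of the group generated by the $A_{i,a}$ (for fixed $i$) is a module over the $i$-th copy of quantum loop $\mathfrak{sl}_2$. It is finite-dimensional by integrability, and a monomial in the coset is determined by its $i$-part. The composition factors are tensor products of evaluation modules attached to strings \cite{CP}, and the monomials of such a product form a block \cite{FR}.
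\end{proof}

Positivity statements like the following one were obtained from preprojective algebras in \cite{FuM}. We give a direct argument.

\begin{lemma}
\label{lem:sign}
If $ws_i > w$, then $S_w(A_{i,a}) \geq 1$ for all $a$.
\end{lemma}

\begin{proof}
We induct on the length of $w$, as in \cite[Section 5.4]{Hu}. If $w \neq 1$, choose $j$ with $ws_j<w$. Write $w = w'u$, where $u \in \langle s_i,s_j \rangle$ and $w'$ is minimal in its coset. By induction, $S_{w'}(A_{i,b}) \geq 1$ and $S_{w'}(A_{j,b}) \geq 1$ for all $b$. So it suffices to show that $S_u(A_{i,a})$ is a product of $A_{i,b}$'s and $A_{j,b}$'s, given that $us_i>u$.

Write monomials additively and let $t$ be the shift $b \mapsto b+1$. Put $t_i = t^{d_i}$, $[k]_i = (t_i^k-t_i^{-k})/(t_i-t_i^{-1})$ and $A_i = A_{i,a}$, so that $S_i(A_j) = A_j - t_i^{-1}[c_{ij}]_iA_i$. Set
\[
\alpha = [-c_{ij}]_i, \quad \beta = [-c_{ji}]_j, \quad \tau = t_i/t_j, \quad X = \alpha\beta-\tau-\tau^{-1}, \quad R = t_it_jS_iS_j
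\]
and define $U_0=0$, $U_1=1$, $U_{k+1} = XU_k-U_{k-1}$. Induction on $k$ gives
\begin{align*}
R^k(A_i) &= (U_{k+1}+\tau U_k)A_i + t_i\beta U_kA_j, \\
S_jR^k(A_i) &= (U_{k+1}+\tau U_k)A_i + t_j^{-1}\beta U_{k+1}A_j.
\end{align*}
Up to a power of $t$, these are $S_u(A_i)$ for $u$ of length $2k$ and $2k+1$. We need the coefficients to lie in $\BN[t^{\pm 1}]$.

If $c_{ij}c_{ji} = 0,1,2,3$, then $u$ has length at most $1,2,3,5$, respectively. The first case is clear. In the other three, $X = -1,0,1$ (with $\tau=1$ when $X=-1$), and the claim follows by inspection.

If $c_{ij}c_{ji} \geq 4$, then $\tau$ and $\tau^{-1}$ are two different terms in the expansion of $\alpha\beta$. Hence $X \in \BN[t^{\pm 1}]$ is symmetric with $X(1) \geq 2$. Write $X = \sigma+\sigma^{-1}+X'$, with $\sigma$ a power of $t$ and $X' \in \BN[t^{\pm 1}]$. The identity
\[
U_{k+1}-\sigma U_k = \sigma^{-1}(U_k-\sigma U_{k-1})+X'U_k
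\]
shows inductively that all $U_{k+1}-\sigma U_k$ and all $U_k$ lie in $\BN[t^{\pm 1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:km}]
We induct on the length of $w$, the case $w=1$ being Lemma \ref{lem:blocks}. Let $w = w's_i>w'$. Let $m_+$ be the top of an $i$-block of $L(\psi)$ containing $m$, and let $m_-$ be obtained from $m_+$ by lowering all factors of its $i$-part. Then $S_i(m_-) = m_+$, and $m = m_-\prod_b A_{i,b}$ for some multiset of $b$'s. Since $S_i(A_{i,b}) = A_{i,b-2d_i}^{-1}$, Lemma \ref{lem:sign} gives
\[
S_w(m) = S_{w'}(m_+)\prod_b S_{w'}(A_{i,b-2d_i})^{-1} \leq S_{w'}(m_+) \leq \psi. \qedhere
\]
\end{proof}

\subsection{Valid forms}

From now on $\fg$ is of finite type. Then the $A_{i,a}$ are multiplicatively independent, and
\begin{equation}
\label{eqn:window}
Y_{j,b} \text{ occurs in } A_{i,a} \text{ with } j \neq i \quad \Longrightarrow \quad |b-a|<d_i.
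\end{equation}
Call a pair $(Y_{j,b},m)$ \emph{fundamental} if $m$ appears in $L(Y_{j,b})$. By \cite[Section 6]{FM}, such a pair satisfies
\begin{equation}
\label{eqn:first}
m \neq Y_{j,b} \quad \Longrightarrow \quad v_j^{b+d_j}>0.
\end{equation}
By the same reference, there are an involution $j \mapsto j^*$ and an integer $h>0$ such that $(Y_{j^*,b-h},Y_{j,b}^{-1})$ is fundamental. We call it a \emph{lowest} pair, and we call $(Y_{j,b},Y_{j,b})$ a \emph{highest} pair.

Recall that $\chi_q$ is multiplicative and that $L(\psi)$ is a subquotient of the tensor product of the fundamental modules given by the factors of $\psi$. Hence a form is valid if and only if it is non-negative on fundamental pairs. Likewise, $\psi$ covers $m$ if and only if $(\psi',m)$ is a product of fundamental pairs for some $\psi' \leq \psi$. Using highest and lowest pairs, we see that every monomial is covered by some $\psi$.

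\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The form $\sum \lambda_\gamma v_\gamma$ is valid. Suppose that $\ell$ is valid and satisfies \eqref{eqn:move}, and let us show that $\ell+y_i^a$ is valid. We need only consider $m$ appearing in $L(\psi)$ with $y_i^a = -\mu<0$. In an $i$-block containing $m$, the factor $Y_{i,a-2d_i}$ has been lowered in at least $\mu$ strings. In $\mu$ such strings, undo the lowering of all factors $Y_{i,e}$ with $e \leq a-2d_i$. Each string decreases $\ell$ by one of the sums \eqref{eqn:move}, and the result still lies in the block. Therefore $\ell(\psi,m) \geq \mu$, as required.

Conversely, call a pair \emph{$T$-truncated} if $v_i^a=0$ whenever $a+d_i>T$ (truncations are used in a similar way in \cite{HL, G}). We show that $\ell \in \CB(\lambda)$ as soon as there is a $T$ with the following property:
\begin{itemize}
\item[$(*)$] $\xi_i^a=0$ for $a>T$, and $\ell \geq 0$ on all $T$-truncated fundamental pairs.
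\end{itemize}
Highest pairs give $\xi \geq 0$. We induct on $\sum \xi_i^a$, the case $\xi=0$ being trivial. After decreasing $T$, we may assume that $\xi_i^T>0$ for some $i$. For $e \in T-2d_i\BN$, let
\[
\sigma(e) = z_i^{e-d_i}+z_i^{e-3d_i}+z_i^{e-5d_i}+\cdots
\]
and let $a$ be the largest point at which $\sigma$ attains its maximum. Put $\ell' = \ell-y_i^a$. The sums \eqref{eqn:move} for $\ell'$ equal $\sigma(a)-\sigma(a-2td_i)+1>0$, so $\ell$ is obtained from $\ell'$ by a move. It remains to check $(*)$ for $\ell'$.

Let $(Y_{j,b},m)$ be a $T$-truncated fundamental pair. We may assume that $\mu = y_i^a>0$. If $b \geq T$, then \eqref{eqn:first} forces $m = Y_{j,b}$. Hence $(j,b) = (i,a) = (i,T)$, and $\ell'$ takes the value $\xi_i^T-1 \geq 0$.

If $b<T$, let $m_+$ be the top of an $i$-block containing $m$. The pair $(Y_{j,b},m_+)$ is $T$-truncated, so \eqref{eqn:y} and \eqref{eqn:window} show that $m_+$ has no factor $Y_{i,e}$ with $e \geq T$. At least $\mu$ strings contain a factor $Y_{i,a}$ which is not lowered in $m$. In $\mu$ such strings, lower all the remaining factors $Y_{i,a}, \dots, Y_{i,e}$ from $Y_{i,a}$ onward. Since $e+2d_i \leq T$, the result is a $T$-truncated fundamental pair. Each string changes $\ell$ by $\sigma(e+2d_i)-\sigma(a) \leq -1$. Thus $\ell(Y_{j,b},m) \geq \mu$, which proves $(*)$ for $\ell'$.

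Finally, a valid form satisfies
\begin{equation}
\label{eqn:box}
0 \leq \xi_j^b \leq \sum_\gamma \lambda_\gamma v_\gamma(Y_{j^*,b-h},Y_{j,b}^{-1}).
\end{equation}
The right-hand side vanishes for almost all $(j,b)$, so $\CB(\lambda)$ is finite.

\medskip

(b) The second claim is the validity of the forms in $\CB_\gamma$. For the first, write $S_w(m) = m\prod A_\gamma^{f_\gamma(m)}$, where $f_\gamma$ is a finite integer combination of the $y_i^a$. By Theorem \ref{thm:km}, the form $v_\gamma-f_\gamma$ is valid. It thus lies in $\CB_\gamma$, and so $f_\gamma \leq u_\gamma$.

\medskip

(c) The ``if'' part follows from (a) and $\lambda \geq 0$. For the converse, let $\Omega$ be the set of $(i,a)$ with $|a|+d_i \leq T$. Let $E$ be the finite rank lattice of pairs with $v$ supported on $\Omega$ and $y$ supported on $I \times [-T,T]$. We take $T$ so large that $(\psi,m) \in E$. Consider the rational cone generated by the finitely many fundamental pairs in $E$ and by the pairs $(A_\gamma,1)$ with $\gamma \in \Omega$. If it contains $(\psi,m)$, then $\psi^N$ covers $m^N$ for some $N$.

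Otherwise, some form $\ell$ in the coordinates $v,y$ of $E$ is non-negative on the cone and negative at $(\psi,m)$. It has $\lambda \geq 0$, and it is negative on only finitely many fundamental pairs. These do not lie in $E$, so by \eqref{eqn:window} and \eqref{eqn:first}, each of them has $v_\gamma>0$ for some $\gamma \notin \Omega$. Adding large multiples of these $v_\gamma$ to $\ell$ produces a valid form which is negative at $(\psi,m)$. By (a), it lies in some $\CB(\lambda)$.
\end{proof}

\subsection{The converse}
\label{sub:converse}

Theorem \ref{thm:converse} will be deduced from the following statement, whose proof occupies the rest of the paper.

\begin{proposition}
\label{prop:technical}
Let $\fg$ be of type $B_n$ or $C_n$. Fix a monomial $m$ and a finite list of pairs of the form $(\psi,m^N)$, with $\psi$ dominant and $N \geq 1$. Then there are integers $g_\gamma$ such that, for every pair in the list,
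\[
\psi \text{ covers } m^N \quad \Longleftrightarrow \quad v_\gamma(\psi,m^N) \geq Ng_\gamma \ \text{ for all } \gamma.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For each $\gamma$, let $K_\gamma$ be the finite set of $(j,b)$ such that $v_\gamma(Y_{j^*,b-h},Y_{j,b}^{-1})>0$. Let $\Delta_\gamma \subset \BR^{K_\gamma}$ be the set of $\xi$ for which $v_\gamma+\langle \xi,y \rangle$ is non-negative on all fundamental pairs. Only finitely many of these conditions involve $\xi$. By \eqref{eqn:box} and Theorem \ref{thm:main}(a), $\Delta_\gamma$ is a rational polytope containing $0$, whose integer points correspond to $\CB_\gamma$. Set
\[
\eta_\gamma = \max_{\xi \in \Delta_\gamma} \, \langle -\xi, y(m) \rangle \geq 0.
\]
If $\psi$ covers $m$, then $v_\gamma(\psi,m) \geq \eta_\gamma$.

By linear programming duality, some non-negative rational combination of fundamental pairs has $v_\gamma = \eta_\gamma$ and has $y = y(m)$ on $K_\gamma$. Outside $K_\gamma$, we can correct $y$ using highest and lowest pairs without changing $v_\gamma$. Clearing denominators, we obtain a dominant $\psi_\gamma$ which covers $m^{N_\gamma}$ and satisfies $v_\gamma(\psi_\gamma,m^{N_\gamma}) = N_\gamma\eta_\gamma$. A single pair $(\psi_0,m)$ with $\psi_0$ covering $m$ serves for all $\gamma$ with $v_\gamma(\psi_0,m) = 0$, so finitely many pairs suffice.

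Apply Proposition \ref{prop:technical} to these pairs together with a given pair $(\psi,m)$, where $\psi$ is dominant. We find $g_\gamma \leq \lfloor \eta_\gamma \rfloor$, and hence
\begin{equation}
\label{eqn:floor}
\psi \geq m\prod_\gamma A_\gamma^{\lfloor \eta_\gamma \rfloor} \quad \Longrightarrow \quad \psi \text{ covers } m.
\end{equation}

Now fix $\gamma$. The monomials $Y_{j,b}Y_{j^*,b+h}$ and $Y_{j^*,b-h}Y_{j,b}$ are products of $A_{i,a}$'s. The first product only involves $a>b$: if $A_{i,a}$ is a factor with $a-d_i$ minimal, then $Y_{i,a-d_i}$ cannot cancel, by \eqref{eqn:window}. Similarly, the second only involves $a<b$. So one of the two does not involve $A_\gamma$. Multiplying by such monomials, we obtain a dominant $\psi$ as in \eqref{eqn:floor} with $v_\gamma(\psi,m) = \lfloor \eta_\gamma \rfloor$. As $\psi$ covers $m$, we conclude that $\eta_\gamma \in \BZ$.

This holds for every $m$. A rational polytope on which every integral linear function has an integral maximum has integral vertices \cite[Corollary 22.1a]{S}. Hence $\eta_\gamma = u_\gamma(m)$, and the desired equivalence follows from \eqref{eqn:floor} and Theorem \ref{thm:main}(b). It implies the claim about minimal elements. The previous paragraph shows that each bound $v_\gamma \geq u_\gamma(m)$ is attained, so $m^+$ is the greatest lower bound.
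\end{proof}

\subsection{Diagrams and flows}

Let $\fg$ be of type $B_n$ or $C_n$ with $n \geq 2$, the double edge joining $n-1$ and $n$. Put $d=d_1$, so that $d=2$ in type $B$ and $d=1$ in type $C$.

A \emph{path} is a function $p : \{0,\dots,n\} \to \BZ$ with steps $\pm d$. We regard it as a sequence of edges joining the vertices $(k,p(k))$, and call $k$ the \emph{level}. The \emph{class} of $p$ is $p(0)$ modulo $2d$. Paths of different classes have no common vertex. If $p$ and $p'$ have the same class, then $\min(p,p')$ and $\max(p,p')$ are paths, with the same multiset of edges as $p$ and $p'$.

Put $X_{0,b}=Y_{0,b}=1$ and $X_{k,b} = Y_{k,b}$, except that $X_{n,b} = Y_{n,b-1}Y_{n,b+1}$ in type $B$. Let
\[
\sm(p) = \prod_{k \,:\, p(k)<p(k-1)} X_{k,p(k)}X_{k-1,p(k-1)}^{-1}.
\]
To each $Y_{i,a}$ with $0 \leq i \leq n$, we attach a symbol $[i,a]$ and a set of \emph{routes}.

\begin{itemize}[leftmargin=*]
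\item In type $C$, $[i,a]$ is the \emph{arc} $(s,s') = (a+i,\ a+2n+2-i)$. A route is a couple of paths $(p,p')$ starting at $s$ and $s'$, with $p<p'$ at all levels and $p'(n) = p(n)+2$. Its monomial is $\sm(p)\sm(p')Y_{n,p'(n)}^{-1}$.

\item In type $B$, $[n,a]$ is the \emph{dot} $a+2n-1$. A route is any path $p$ starting there, and its monomial is $\sm(p)Y_{n,p(n)-1}^{-1}$. For $i<n$, $[i,a]$ is the arc $(s,s') = (a+2i,\ a+4n-2-2i)$. A route is a couple $(p,p')$ starting at $s$ and $s'$ with $p(n)>p'(n)$, and its monomial is the product of the two dot monomials.
\end{itemize}

The arc $[0,a]$ has a single route, with monomial $1$. For $i \geq 1$, the $q$-character of $L(Y_{i,a})$ is the sum of the monomials of the routes of $[i,a]$. In type $B$, this is the formula of Mukhin and Young \cite{MY1}, with their last step stretched to length $2$. In type $C$, it is the column formula of \cite{KS}, see \cite[Section 2]{KOSY}. Indeed, given a column, let the $k$-th step of $p$ go down if $k$ is an entry, and let the $k$-th step of $p'$ go up if $\bar{k}$ is an entry. If $e_k$ entries lie strictly between $k$ and $\bar{k}$, then $p'(k)-p(k) = 2(n+1-k-e_k)$, so the column is admissible exactly when $p<p'$.

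The variables split into two sets, according to the parity of the ends of $[i,a]$. Each $A_\gamma$ and each fundamental $q$-character involves only one set, and the shift by $1$ exchanges the two. So we may and will consider only symbols with even ends.

A \emph{diagram} $D$ is a finite multiset of symbols, and $\psi(D)$ is the corresponding dominant monomial. Its \emph{ends} are the multiset formed by its dots and the two ends of each arc. A \emph{routing} of $D$ is a choice of route for each symbol. The monomial of a routing is the product of those of its routes, and its \emph{flow} is the multiset of all edges used.

For an arc $(x,x')$, let $r_D(x,x')$ be the number of arcs $(s,s')$ of $D$ with $s \leq x$, $s' \geq x'$ and $s \equiv x$ modulo $2d$. For diagrams with the same ends, write $D \leq D'$ if $r_D \leq r_{D'}$.

Let $\hA_{i,a}$ be the integer combination of symbols given by the exponents of $A_{i,a}$, with an extra term $-[0,a]$ when $i=1$. Its ends cancel. By inspection, and with $\delta$ denoting indicator functions,
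\begin{equation}
\label{eqn:rank a}
r_{\hA_{i,a}} = \begin{cases} -2\delta_{[n,a]}-\delta_{[n-1,a-1]}-\delta_{[n-1,a+1]} & \text{in type } C \text{ with } i=n, \\ -\delta_{[i-1,a]} & \text{otherwise.} \end{cases}
\end{equation}

\begin{lemma}
\label{lem:dictionary}
Let $D$ and $D'$ have the same ends.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $D-D'$ is an integer combination of the $\hA_\gamma$. Moreover, $\psi(D') \leq \psi(D)$ if and only if $D \leq D'$.
\item Routings of $D$ and $D'$ have the same monomial if and only if they have the same flow.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A combination of symbols whose ends cancel is determined by its function $r$. In type $C$, the cancellation of ends implies that $r(x,x+2)$ is even and that $2r(x-2,x+2) = r(x-2,x)+r(x,x+2)$. Both claims now follow from \eqref{eqn:rank a}.

(b) Let $H_k^b$ be the difference between the two routings in the number of paths with $p(k) \in b+d+2d\BN$. It has finite support and $H_0=0$. The difference in the number of down steps from $(k-1,b)$ is $H_{k-1}^{b-d}-H_k^b$. Substituting this in the definitions, we find that the ratio of the two monomials is
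\[
\prod_b \Big( A_{n,b}^{-G^b} \prod_{k=1}^{n-1} A_{k,b}^{-H_k^b} \Big).
\]
In type $B$ we have $G^b = H_n^b$. In type $C$, $G^b$ is the difference in the number of routes $(p,p')$ with $p(n) \in b+2\BN$, so that $H_n^b = G^{b-1}+G^{b+1}$. Thus the ratio is $1$ if and only if $H=0$, which means that the flows agree.
\end{proof}

\begin{proposition}
\label{prop:flow}
Let $F$ be the flow of a routing. There are integers $g'_\gamma$ and a diagram $D_0$ admitting a routing with flow $F$, with the following property. For any $N \geq 1$, a diagram $D = ND_0+\sum \nu_\gamma\hA_\gamma$ lies below a diagram admitting a routing with flow $NF$ if and only if $\nu_\gamma \geq Ng'_\gamma$ for all $\gamma$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:technical}]
Choose a diagram $D_1$ and a routing of it with monomial $m$. For each pair $(\psi,m^N)$ in the list, consider $\psi$ and the finitely many dominant $\psi'$ with $m^N \leq \psi' \leq \psi$. Each of them corresponds to a combination $ND_1+\sum \nu_\gamma\hA_\gamma$ whose coefficients are non-negative, except possibly at the arcs $[0,a]$. After adding enough arcs $[0,a]$ to $D_1$, all these combinations are diagrams.

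Let $F$ be the resulting flow. By Lemma \ref{lem:dictionary}, $\psi$ covers $m^N$ if and only if its diagram lies below one admitting a routing with flow $NF$. So Proposition \ref{prop:flow} gives the result, with $g_\gamma = g'_\gamma+v_\gamma(\psi(D_0),m)$.
\end{proof}

\subsection{Rank functions}

A \emph{matrix} $M$ is a finite multiset of entries $(s,s')$, where the row $s$ and the column $s'$ belong to totally ordered sets. Let $r_M(x,x')$ be the number of entries with $s \leq x$ and $s' \geq x'$. As for the Bruhat order, we write $M \leq M'$ if $r_M \leq r_{M'}$.

Fix a flow $F$, a class for the rows and a class for the columns. A matrix \emph{at level $k$} has its rows and columns indexed by the level $k$ vertices of these classes, with row and column sums at most the multiplicities of the vertices in $F$. The edges of one class between levels $k-1$ and $k$ are totally ordered, and they map monotonically to their two endpoints. Matrices $M$ at level $k-1$ and $M'$ at level $k$ are \emph{linked} if they have a common \emph{lift}. By this we mean a matrix indexed by edges, with row and column sums at most the multiplicities in $F$, whose two images are $M$ and $M'$.

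We call a construction \emph{homogeneous} if multiplying $F$ and all other inputs by $N$ multiplies the output by $N$.

\begin{lemma}
\label{lem:linked}
Each $M$ at level $k-1$ has a least lift, whose image at level $k$ we call $\Phi(M)$. Each $M'$ at level $k$ has a greatest lift, whose image at level $k-1$ we call $\Gamma(M')$. The maps $\Phi$ and $\Gamma$ are monotone and homogeneous. Moreover:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item if $M$ and $M'$ are linked, then $\Phi(M) \leq M'$;
\item $\Phi(M) \leq M'$ if and only if $M \leq \Gamma(M')$;
\item for every integer-valued $\rho'$ there is an integer-valued $\rho$, homogeneous in $F$ and $\rho'$, such that $r_{\Phi(M)} \leq \rho'$ if and only if $r_M \leq \rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lifting is a succession of splittings of one row or column into two. Split a row $b$ into $b_1<b_2$, with multiplicities $n_1$ and $n_2$. Fix $x'$, and let $r^-$ and $r^+$ count the entries with $s' \geq x'$ in rows $<b$ and $\leq b$, respectively. The new value of the rank function satisfies
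\[
\max(r^-,r^+-n_2) \leq r(b_1,x') \leq \min(r^-+n_1,r^+).
\]
The lower bound is attained for all $x'$ at once by giving $b_2$ as many entries as possible, starting from the largest column. The upper bound is attained by doing the same for $b_1$. Columns are treated in the same way.

These formulas are monotone and homogeneous, so iterating them yields least and greatest lifts with the same properties. Taking an image only restricts the rank function, whence (a). Both conditions in (b) say that the least lift of $M$ is below the greatest lift of $M'$. Finally, each value of $r_{\Phi(M)}$ is a maximum of terms, each of which is a value of $r_M$ minus a sum of multiplicities. This gives (c), where any unconstrained value of $\rho$ is taken to be the number of paths in $F$.
\end{proof}

\begin{lemma}
\label{lem:restrict}
Let $P$ be a matrix indexed by $\BZ \times \BZ$, and let $E,E'$ be finite multisets of integers. Among the matrices $\leq P$ with row and column sums bounded by $E$ and $E'$, there is a greatest one $P|_{E,E'}$. Its rank function is
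\[
f(x,x') = \min_{t \leq x,\ t' \geq x'} \Big( r_P(t,t')+\big|E \cap (t,x]\big|+\big|E' \cap [x',t')\big| \Big).
\]
\end{lemma}

\begin{proof}
We have $f \leq r_P$, and all the matrices in question have rank function $\leq f$. The expression being minimized is submodular on the sublattice $\{t \leq x,\ t' \geq x'\}$ of $\BZ^4$. By taking the join and meet of minimizers, we see that $f$ is submodular:
\[
f(x,x')-f(x-1,x')-f(x,x'+1)+f(x-1,x'+1) \geq 0.
\]
As $f$ vanishes for $x \ll 0$ and for $x' \gg 0$, it is the rank function of a matrix. Its row sums are bounded by $E$, because $f(x,x')-f(x-1,x')$ is at most the multiplicity of $x$ in $E$. The same argument applies to columns.
\end{proof}

\subsection{Type $B$}

Here there are two classes, $0$ and $2$, and hence two kinds of arcs. We treat each kind separately and then fit the results together.

\begin{proof}[Proof of Proposition \ref{prop:flow} in type $B$]
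Let $\varepsilon \in \{0,2\}$. An \emph{$\varepsilon$-family} at level $k$ is a collection of couples $(p,p')$ of paths defined on levels $k,\dots,n$, where $p$ has class $\varepsilon$, $p'$ has the other class, and $p(n)>p'(n)$. We require that it use each vertex and edge at most as often as $F$ does. Its matrix has the entries $(p(k),p'(k))$.

\medskip

\noindent \emph{Step 1.} The matrices of $\varepsilon$-families at level $k$ are exactly the matrices at level $k$ which lie below a certain $M_k^\varepsilon$, and $M_k^\varepsilon$ is homogeneous in $F$.

For $k=n$, let $E$ and $E'$ be the multisets of endpoints of $F$ in the two classes. Let $P$ contain $(e,e-2)$ for each value $e$ occurring in $E$, with multiplicity the number of paths in $F$. A matrix at level $n$ is $\leq P$ exactly when all its entries $(e,e')$ satisfy $e>e'$. So we may take $M_n^\varepsilon = P|_{E,E'}$. Next, a matrix $M$ at level $k-1$ comes from a family if and only if it is linked to some $M' \leq M_k^\varepsilon$. By Lemma \ref{lem:linked}, this means that $\Phi(M) \leq M_k^\varepsilon$. So we may take $M_{k-1}^\varepsilon = \Gamma(M_k^\varepsilon)$.

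For an arc $(x,x')$ with $x \equiv \varepsilon$ modulo $4$, put $\rho(x,x') = r_{M_0^\varepsilon}(x,x')$.

\medskip

\noindent \emph{Step 2.} A diagram $D$ whose ends are the starting points of $F$ lies below a diagram admitting a routing with flow $F$ if and only if $r_D \leq \rho$.

Necessity follows from Step 1. For sufficiency, let $M$ be the matrix of those arcs of $D$ whose smaller end has class $\varepsilon$, and let $E,E'$ be its multisets of rows and columns. By assumption, $r_M(t,t') \leq r_{M_0^\varepsilon}(t,t')$ for all $t<t'$. The formula of Lemma \ref{lem:restrict} then shows that $M^* = M_0^\varepsilon|_{E,E'}$ satisfies $r_{M^*}(x,x') \geq r_M(x,x')$ for all $x<x'$. By Step 1, $M^*$ is the matrix of an $\varepsilon$-family. Discard its couples with $p(0)>p'(0)$, which does not affect these ranks. The remaining couples are routes of arcs.

We obtain a $0$-family and a $2$-family. Together they use each starting point at most as often as $F$ does, and we must arrange the same for edges. Fix a class. Let $\CP_+$ consist of the first members of couples in this class, and $\CP_-$ of the second members. These come from different families, and each of them separately fits in $F$. We are free to raise the paths of $\CP_+$ and lower those of $\CP_-$, as long as their starting points are kept.

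Suppose that $p \in \CP_+$ leaves a vertex downward, while the upward edge is not exhausted by $\CP_+$. Continue this edge to a path $\bar{p}$ reaching level $n$, within the part of $F$ not used by $\CP_+$, and replace $p$ by $\max(p,\bar{p})$ from that vertex on. After finitely many such replacements, $\CP_+$ always uses upward edges first. Similarly, we may assume that $\CP_-$ uses downward edges first.

Consider a vertex from which $F$ has $f_+$ upward and $f_-$ downward edges, and which lies on $a_\pm$ paths of $\CP_\pm$. If $a_++a_- \leq f_++f_-$, then the number of upward edges used is
\[
\min(a_+,f_+)+\max(a_--f_-,0) \leq f_+,
\]
and likewise for downward edges. By induction on the level, the two families together fit in $F$. The rest of $F$ decomposes into paths, which we view as routes of dots. This gives a diagram $D' \geq D$ and a routing of it with flow $F$.

\medskip

Finally, let $D_0$ be any diagram admitting a routing with flow $F$, and apply Step 2 to $NF$. By \eqref{eqn:rank a}, the condition $r_D \leq N\rho$ reads $\nu_{i,a} \geq N(r_{D_0}-\rho)([i-1,a])$.
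\end{proof}

\subsection{Type $C$}

Here there is only one class, and the difficulty is that the two paths of a route may not meet. In this Subsection, matrices have row and column sums \emph{equal} to the multiplicities in $F$. For such matrices, the difference
\begin{equation}
\label{eqn:transpose}
r_{M^{\mathrm{T}}}(x,x')-r_M(x'-1,x+1)
\end{equation}
depends only on the multiplicities, and does so linearly. Hence transposition preserves the order. In particular, the least and greatest lifts of a symmetric matrix are symmetric, and symmetric matrices can be compared using only the ranks with $x<x'$.

\begin{proof}[Proof of Proposition \ref{prop:flow} in type $C$]
A \emph{$k$-system} is a decomposition of the part of $F$ on levels $k,\dots,n$ into couples $(p,p')$ with $p'(n) = p(n)+2$ and with $p(l)<p'(l)$ for all $l>k$. We call $p$ a lower path and $p'$ an upper path. A couple with $p(k) = p'(k)$ is a \emph{loop}, and a system is \emph{strict} if it has no loops. The matrix of a system has the two entries $(p(k),p'(k))$ and $(p'(k),p(k))$ for each couple.

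Let $\CM_k$ be the set of symmetric matrices at level $k$ which lie below the matrix of a strict $k$-system. Define $\CM'_k$ in the same way, using all $k$-systems. Note that strict $0$-systems are the same as routings with flow $F$.

\medskip

\noindent \emph{Step 1.} Call a system \emph{spread} if there are no lower path $p_1$, upper path $p'_2$ and level $l>k$ with $p_1(l) = p'_2(l)$ and $p_1(l-1)>p'_2(l-1)$.

If such paths exist, replace $p_1$ by $\min(p_1,p'_2)$ and $p'_2$ by $\max(p_1,p'_2)$ on levels $\leq l$. This moves the two paths of each affected couple further apart. So it preserves strictness and does not decrease the matrix, and after finitely many replacements the system is spread.

In a spread system, the lower paths at each vertex use the edge arriving from below as often as possible. The multiset of their positions at level $n$ is determined by $F$. Hence so is the multiset of their positions at every level, and it is homogeneous in $F$. In particular,
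\[
\kappa_k(b) = \#\{\text{lower } p \mid p(k)<b\}-\#\{\text{upper } p' \mid p'(k) \leq b\}
\]
is the same for all spread systems, and is homogeneous in $F$. Any system with these positions at level $k$ has a matrix $M'$ satisfying
\begin{equation}
\label{eqn:loops}
r_{M'}(b-1,b+1) = \kappa_k(b)+\#\{\text{loops at } b\}.
\end{equation}

\medskip

\noindent \emph{Step 2.} A symmetric matrix $M$ lies in $\CM'_{k-1}$ if and only if $\Phi(M) \in \CM_k$.

A $(k-1)$-system restricts to a strict $k$-system, and their matrices are linked. So the ``only if'' part follows from Lemma \ref{lem:linked}(a) and monotonicity. Conversely, suppose that $\Phi(M) \leq M'$, where $M'$ is the matrix of a strict $k$-system. The greatest lift of $M'$ is symmetric and has no diagonal entries. It therefore prescribes an extension of the system to level $k-1$, whose matrix is $\Gamma(M') \geq M$.

\medskip

\noindent \emph{Step 3.} We have $\CM_k = \{M \in \CM'_k \mid r_M(b-1,b+1) \leq \kappa_k(b) \text{ for all } b\}$.

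The inclusion $\subseteq$ follows from Step 1. Now let $M$ lie in the right-hand side. Consider the systems with matrix $M' \geq M$ whose lower paths have the same positions at level $k$ as those of a spread system. Choose one with the fewest loops, and suppose that it has a loop $(p_2,p'_2)$ at $b$. Put $\theta = r_{M'}-r_M \geq 0$. By \eqref{eqn:loops}, $\theta(b-1,b+1)>0$.

Write $Q(x,x') = \{(s,s') \mid s \leq x,\ s' \geq x'\}$, so that $M'-M$ has total mass $\theta(x,x')$ on $Q(x,x')$. Let $\Omega$ be the set of $(s,s') \in Q(b-1,b+1)$ such that $\theta>0$ on the rectangle $[s,b-1] \times [b+1,s']$. Its complement in $Q(b-1,b+1)$ is a finite union of pairwise non-nested quadrants $Q(\zeta_1),\dots,Q(\zeta_t)$ with $\theta(\zeta_j)=0$. Order them by first coordinate, and write $Q(\zeta_j) \cap Q(\zeta_{j+1}) = Q(\zeta'_j)$. The mass of $M'-M$ on $\Omega$ is
\[
\theta(b-1,b+1)-\sum_{j=1}^t \theta(\zeta_j)+\sum_{j=1}^{t-1} \theta(\zeta'_j)>0.
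\]
Hence some couple $(p_1,p'_1)$ has $(p_1(k),p'_1(k)) = (s,s') \in \Omega$. Replace our two couples by
\[
\big(\min(p_1,p_2),\min(p'_1,p'_2)\big) \quad \text{and} \quad \big(\max(p_1,p_2),\max(p'_1,p'_2)\big).
\]
The result is a $k$-system in which $(s,s')$ and $(b,b)$ have become $(s,b)$ and $(b,s')$. Among the ranks with $x<x'$, those in $[s,b-1] \times [b+1,s']$ drop by $1$, and the others are unchanged. So the new matrix is still $\geq M$. The positions of the lower paths are the same and there is one loop fewer, a contradiction.

\medskip

There is a unique $n$-system, so $\CM_n$ is defined by upper bounds on ranks. By Steps 2 and 3 and Lemma \ref{lem:linked}(c), the same is true of every $\CM_k$, with bounds homogeneous in $F$. Using \eqref{eqn:transpose}, we obtain integers $\rho(x,x')$, for even $x<x'$, with the following property: a diagram $D$ whose ends are the starting points of $NF$ lies below a diagram admitting a routing with flow $NF$ if and only if $r_D \leq N\rho$.

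Let $D_0$ be the diagram of a strict spread $0$-system, so that $r_{D_0} \leq \rho$. Write $D = ND_0+\sum \nu_\gamma\hA_\gamma$. The conditions with $x'-x>2n+2$ hold automatically, since no arc is that long. By \eqref{eqn:rank a}, the condition at $[i-1,a]$ for $1 \leq i<n$ reads
\[
\nu_{i,a} \geq N(r_{D_0}-\rho)([i-1,a]).
\]
The remaining conditions, at the arcs $[n-1,a]$ and $[n,a]$, hold if $\nu_{n,a} \geq 0$ for all $a$. These last inequalities are also necessary. Indeed, by Step 1 we may assume that $D$ lies below the diagram of a strict spread system for $NF$. The rank of that diagram at $(x,x+2)$ is
\[
\#\{\text{lower } p \mid p(0) \leq x\}-\#\{\text{upper } p' \mid p'(0) \leq x\} = Nr_{D_0}(x,x+2),
\]
so \eqref{eqn:rank a} gives $\nu_{n,a} \geq 0$.
\end{proof}

\subsection{Types $F_4$ and $G_2$}

The deduction of Theorem \ref{thm:converse} from Proposition \ref{prop:technical} in Subsection \ref{sub:converse} does not depend on the type. Our proof of the Proposition, however, relies on the path formulas for fundamental $q$-characters. We do not know whether it holds in types $F_4$ and $G_2$, which are the only finite types in which the exact converse remains open.

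\end{document}
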